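\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{defi}[propo]{Definition}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theo}[propo]{Theorem}

\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbf G}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\med}{\medskip}

\begin{document}

\title[Fixed vectors of maximal tori]{Fixed vectors of maximal tori in irreducible representations of finite groups of Lie type in the defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20G05, 20G40, 20C33}
\keywords{Finite groups of Lie type, Maximal tori, Modular representations, Minuscule weights, Bruhat order, Eigenvalue $1$}
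\maketitle

{\small{\bf Abstract.}
Let $G$ be a finite group of Lie type, other than a Suzuki or Ree group, over a field of arbitrary order $q$. For every anisotropic maximal torus $T$ of $G$ we determine the irreducible representations of $G$ in the defining characteristic in which $T$ fixes a non-zero vector. We then classify the irreducible representations in which every maximal torus fixes a non-zero vector, and show that one torus decides this. In any irreducible representation, the tori with a fixed vector are described by an ideal of the Bruhat order. As an application we determine, for $q$ odd, the irreducible representations of $SU_n(q)$, ${}^2E_6(q)$ and $E_7(q)$ in which every element has eigenvalue $1$.}

\section{Introduction}

Let $G$ be a finite group of Lie type and $V$ an irreducible $G$-module in the defining characteristic. The question of which elements of $G$ have eigenvalue $1$ on $V$ arises in the study of element orders in group extensions, of prime graphs and of torsion points of abelian varieties; see \cite{GT,CZ} and the surveys \cite{Z09,Z25}. Since the semisimple elements are covered by the maximal tori, the first thing to decide is whether a maximal torus $T$ has a non-zero fixed space $V^T$. The same question governs the unipotent constituents of the tensor product of $V$ with the Steinberg module \cite{Z16}.

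Complete answers were available for two series of groups over the field of two elements. Zalesski settled the case of a Singer cycle of $SL_n(2)$ in \cite{Z18}. In \cite{Z20}, which is our starting point, he found the irreducible modules of $Sp_{2n}(2)$ on which every maximal torus has a fixed vector, and those on which a Singer cycle has one. For larger fields there are results on particular highest weights \cite{HZ,Z16} and sufficient conditions \cite{CZ}. Guralnick and Tiep \cite{GT} listed the simple groups all of whose elements have eigenvalue $1$ on all modules. Here we treat all types, all fields and all highest weights. The main difficulty comes from fields of non-prime order, for which the weights of $V$ no longer fill a convex polytope.

Let $\GG$ be a simple simply connected algebraic group in characteristic $p$, with weight lattice $X$ and Weyl group $W$. Let $G=\GG^F$, where the Frobenius morphism $F$ acts on $X$ as $q\si$, with $q=p^f$ and $\si$ a diagram automorphism. This leaves out only the Suzuki and Ree groups. A maximal torus of $G$ has a {\it type} $\tau\in W\si$, defined up to $W$-conjugacy. It is {\it maximally split} if $\tau=\si$, and {\it anisotropic} if $\tau$ fixes no non-zero weight.

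Throughout, $V=L(\lam)$ is the irreducible module with highest weight
$$\lam=\lam_0+p\lam_1+\cdots+p^{f-1}\lam_{f-1},$$
where the $\lam_t$ are dominant and $p$-restricted. These are all the irreducible $G$-modules in characteristic $p$. We define $\lam_t$ for all $t\in\ZZ$ by $\lam_{t+f}=\si\lam_t$, and call
$$V_j=L(\lam_j+p\lam_{j+1}+\cdots+p^{f-1}\lam_{j+f-1})\qquad(0\le j<f)$$
the {\it twists} of $V$. As $G$-modules they are Galois conjugates of $V$. A weight is {\it minuscule} if it takes only the values $0,\pm1$ on the coroots. Thus $0$ is minuscule, and a minuscule weight need not be dominant. Some statements assume that
$$p\ne2\ \hbox{ if $\GG$ is of type $B_n$, $C_n$ or $G_2$.}\eqno(*)$$
Their counterpart for the remaining groups is Theorem \ref{two}.

Let $T^\#$ be the anisotropic torus in the following table. Its type is, row by row, a Coxeter element, $-1$, a signed permutation with negative cycles of lengths $2,1,\ldots,1$, and in the last two rows an element of order $3$. The letter $m$ runs over the non-zero dominant minuscule weights.

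\med
\begin{center}\small
\begin{tabular}{l|l|l}
$G$ & $|T^\#|$ & test weights\\ \hline
$SL_n(q)$ & $(q^n-1)/(q-1)$ & $(q-1)m+\om_1+\om_{n-1}$\\
any $G$ with $-1\in W\si$ & $(q+1)^{{\rm rank}\,\GG}$ & $(q+1)m$\\
$Spin^\pm_{2n}(q)$, $-1\notin W\si$ & $(q^2+1)(q+1)^{n-2}$ & $(q-1)\om_1+\om_2$, $q\om_n+\om_{n-1}$, $q\om_{n-1}+\om_n$\\
$E_6(q)$ & $(q^2+q+1)^3$ & $q\om_1+\om_6$, $q\om_6+\om_1$\\
${}^3D_4(q)$ & $(q^2+q+1)^2$ & $q\si m+m$
\end{tabular}
\end{center}

\begin{theo}\label{all}
The following are equivalent:

$(1)$ $V^T\ne0$ for every maximal torus $T$ of $G;$

$(2)$ $V^{T^\#}\ne0$.

\noindent If $(*)$ holds, they are also equivalent to

$(3)$ some twist of $V$ has the weight $0$ or one of the test weights.

\noindent For $G=SL_n(q)$, $SU_n(q)$ and $Sp_{2n}(q)$, condition $(1)$ holds if and only if every abelian subgroup of $G$ fixes a non-zero vector of $V$.
\end{theo}

For $Sp_{2n}(2)$ the equivalence of (1) and (2) is contained in \cite[Lemma 3.6 and Theorem 3.7]{Z20}. If $q=p$, then (3) says that $\lam$ dominates $0$ or a test weight. For general $q$ it is decided by a recursion on the digits of $\lam$, which also handles individual tori. For $\mu$ dominant let $\Om(\mu)$ be the weight set of the Weyl module of highest weight $\mu$. Let $\rho$ be the sum of the fundamental weights.

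\begin{defi}\label{rec}
Let $m$ be a dominant minuscule weight and $0\le j<f$. Put $x_{j+f}=\si m$. For $t=j+f-1,\ldots,j$ let $x_t$ be the shortest vector in $px_{t+1}-\Om(\lam_t);$ if there are several, take the one with least $(x_t,\rho)$. Set $a_{j,m}=x_j$. For $\tau\in W\si$ set
$$d_m(\tau)=\min\{|a-\tau a|:a\in Wm\}.$$
\end{defi}

The choice of $x_t$ is unique by Lemma \ref{least}. The weights $a_{j,m}$ depend only on the module, and the numbers $d_m(\tau)$ only on the torus. The next theorem is our main result.

\begin{theo}\label{main}
Assume $(*)$. Let $T$ be an anisotropic or a maximally split maximal torus of $G$, of type $\tau$. The following are equivalent:

$(1)$ $V^T\ne0;$

$(2)$ some twist of $V$ has a weight $(q\tau-1)a$ with $a$ minuscule$;$

$(3)$ for some $j$ and $m$ we have $a_{j,m}\in Wm$ and $|a_{j,m}-\si m|\ge d_m(\tau)$.
\end{theo}

For example, let $G=SL_3(8)$ and $\lam=7\om_1+3\om_2$, so that $\lam_0=\lam_1=\rho$ and $\lam_2=\om_1$. For $j=0$ and $m=\om_1=\ep_1$ the recursion gives $\ep_1,\ep_1,-\ep_2,\ep_3$. Hence a Singer cycle has eigenvalue $1$ on $V$. For classical groups the theorem shows that the answer depends only on the number of cycles in the label of an anisotropic torus (Corollary \ref{cls}). The theorem does not extend to all maximal tori, see the remark after that corollary. However, all tori obey the following rule.

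\begin{theo}\label{bru}
There is a lower ideal $I$ of $W$ for the Bruhat order, possibly empty, such that a maximal torus of type $\tau$ fixes a non-zero vector of $V$ if and only if $\tau$ is $W$-conjugate to an element of $I\si$. In particular, if some maximal torus fixes a non-zero vector, then so does the maximally split one.
\end{theo}

Together with Theorem \ref{main}, this determines when the product of $V$ with the Steinberg module has a unipotent constituent (Corollary \ref{unip}).

Following \cite{GT}, we call $V$ {\it unisingular} if every element of $G$ has eigenvalue $1$ on $V$. The determination of such modules for the simple groups is one of the problems posed in \cite{Z25}. For $SL_n(q)$ the torus $T^\#$ is cyclic, so Theorem \ref{all} already contains the answer. In the groups of the next theorem, a unisingular module can have tori without fixed vectors, and a further argument is needed.

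\begin{theo}\label{uni}
Let $q$ be odd and $G=SU_n(q)$ with $n\ge3$, ${}^2E_6(q)$ or $E_7(q)$. Let $s$ generate a cyclic maximal torus, of order $(q^n+1)/(q+1)$ for $n$ odd, $q^{n-1}+1$ for $n$ even, $q^6-q^3+1$ and $q^7+1$, respectively. The following are equivalent:

$(1)$ $V$ is unisingular$;$

$(2)$ $s$ has eigenvalue $1$ on $V;$

$(3)$ for some $j$ and $m$ we have $a_{j,m}\in Wm$, and either $m=0$ or $a_{j,m}\ne\si m$.

\noindent For $G=SU_n(p)$ these hold if and only if $\lam$ dominates $0$ or one of the weights $\om_{i-u}+(p-1)\om_i+\om_{i+u}$, where $0<i<n$, $u=\min(i,n-i,\lfloor(n-1)/2\rfloor)$ and $\om_0=\om_n=0$.
\end{theo}

We do not classify the unisingular modules of the other groups.

The proofs encode a weight that is trivial on $T$ by its sequence of carries in base $p$. Such sequences are familiar from the study of permutation modules \cite{BS}, and similar conditions on cocharacters appear in the theory of Kisin varieties \cite{CN}. We also use the standard operation of folding along a wall, and a known property of the Bruhat order \cite{He}. The main new step is Theorem \ref{key}: for an anisotropic torus, a sequence of carries can be shrunk until one of its terms is minuscule.

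\med
{\it Notation.} $\Phi$ is the root system, $Q$ the root lattice, and $(\,,)$ a $W$-invariant inner product on $X\otimes\mathbb R$. We put $\lan x,\al\ran=2(x,\al)/(\al,\al)$ and write $s_\al$ for the reflection in $\al$. If $\Phi$ is simply laced, all roots count as short and have squared length $2$, and two roots are called {\it adjacent} if their inner product is $1$. The weights $\om_i$ and $\ep_i$ are as in \cite{Bo}. We write $x^+$ for the dominant conjugate of $x$, and say that $\lam$ {\it dominates} $\mu$ if $\lam-\mu$ is a sum of positive roots or $0$. The set of weights of a module $M$ is $\Om(M)$. In characteristic $2$ we identify $Spin_{2n+1}(q)$ with $Sp_{2n}(q)$ by the special isogeny.

\section{Preliminaries}

\subsection{Saturated sets of weights}

A finite set $\Om\subset X$ is {\it saturated} if $\mu-i\al\in\Om$ whenever $\mu\in\Om$, $\al\in\Phi$ and $0\le i\le\lan\mu,\al\ran$. Saturated sets are $W$-stable, their sums are saturated, and every $\Om(\mu)$ is saturated. A {\it wall} is a hyperplane $H=\{x:\lan x,\al\ran=k\}$ with $\al\in\Phi$ and $k\in\ZZ$. The reflection $r_H$ preserves every coset of $Q$ in $X$.

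\begin{lemma}\label{fold}
Let $\Om$ be saturated, $x,y\in X$ and $y-x\in\Om$. If $x$ and $y$ lie in opposite closed half-spaces of a wall $H$, then $r_H(y)-x\in\Om$.
\end{lemma}

Proof. We may assume $\lan y,\al\ran\ge k\ge\lan x,\al\ran$. Then $r_H(y)-x=y-x-i\al$, where $i=\lan y,\al\ran-k$ lies between $0$ and $\lan y-x,\al\ran$. $\Box$

\med
Let $o$ be either $0$ or $-\epsilon\rho$ with $\epsilon>0$ small. Write $x'\le_o x$ if $x'$ is obtained from $x$ by a sequence of reflections, possibly empty, each in a wall that strictly separates the current point from $o$. Each such reflection decreases the distance to $o$. Note that $x-i\al\le_0x$ for $0\le i<\lan x,\al\ran$.

\begin{lemma}\label{pull}
Let $\Om$ be saturated, $a,b\in X$ and $pb-a\in\Om$.

$(1)$ If $b'\le_o b$, then $pb'-a'\in\Om$ for some $a'\le_o a$.

$(2)$ If $\ga$ is a root with $\lan a,\ga\ran\ge2$ and $\lan b,\ga\ran\ge2$, then $p(b-\ga)-a'\in\Om$ for some $a'\le_0a-\ga$.

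$(3)$ $pb^+-a^+\in\Om$.
\end{lemma}

Proof. (1) It suffices to treat one reflection, $b'=r_H(b)$. The wall $pH$ strictly separates $pb$ from $o$, and $r_{pH}(pb)=pb'$. If it also strictly separates $a$ from $o$, take $a'=r_{pH}(a)$; then $pb'-a'$ is conjugate to $pb-a$. Otherwise take $a'=a$ and use Lemma \ref{fold}.

(2) Put $k=\lan a,\ga\ran-p(\lan b,\ga\ran-1)$, so that $\lan pb-a,\ga\ran=p-k$. If $k\le1$, take $a'=a-\ga$ and use saturation. If $k>1$, take $a'=a-k\ga$. Then $p(b-\ga)-a'=s_\ga(pb-a)$, and $a'\le_0a-\ga$ because $k-1\le\lan a,\ga\ran-3<\lan a-\ga,\ga\ran$.

(3) We may assume that $a$ is dominant. If $\lan b,\al\ran<0$ for a simple root $\al$, Lemma \ref{fold} allows us to replace $b$ by $s_\al b$. Repeating this leads to $b^+$. $\Box$

\begin{lemma}\label{least}
Let $o=-\epsilon\rho$, $z\in X$ and $\mu$ be dominant. Then $z-\Om(\mu)$ has a least element for $\le_o$. It is the unique shortest vector $x$ of this set with least $(x,\rho)$.
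\end{lemma}

Proof. Give the extended affine Weyl group $X\rtimes W$ the Bruhat order defined by the alcove containing $o$. Then $w\le w'$ implies $w(0)\le_o w'(0)$. Let $t_x$ denote translation by $x$, and let $v$ be the longest element of $Wt_{-\mu}W$. Then $-\Om(\mu)=\{w(0):w\le v\}$, see \cite[\S2]{Lu}. So it suffices to know that, for any $v$, the set $\{t_zw:w\le v\}$ has a least element.

This is standard \cite{He}, and follows by induction on the length of $v$. If $v=v's>v'$ with $s$ simple, then $\{w\le v\}=\{w\le v'\}\cup\{w\le v'\}s$. If $y$ is the least element for $v'$, then by the lifting property the smaller of $y,ys$ is the least element for $v$.

Finally, the least element of $z-\Om(\mu)$ is strictly nearer to $-\epsilon\rho$ than any other element, for all small $\epsilon$. This gives the second assertion. $\Box$

\subsection{Minuscule weights}

The minuscule weights in a coset of $Q$ form one $W$-orbit. A weight $x$ is minuscule if and only if $\lan x,\al\ran\le1$ for all short roots $\al$, since the highest coroot corresponds to the highest short root.

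\begin{lemma}\label{minus}
Let $m\ne0$ be a dominant minuscule weight.

$(1)$ The $W$-orbit of a pair in $Wm\times W\si m$ is determined by its inner product, whose largest value is $(m,\si m)$. If $(a,b)$ is not the largest value, there is a short root $\al$ with $\lan a,\al\ran=1=-\lan b,\al\ran$, and $(a,s_\al b)$ is the next larger value.

$(2)$ If $\Phi$ is simply laced and $a,a'\in Wm$, then $a-a'$ is a sum of pairwise orthogonal roots $\al_i$ with $\lan a,\al_i\ran=1=-\lan a',\al_i\ran$.
\end{lemma}

Proof. (1) In the classical types the weights in question are indicator vectors of subsets, the vectors $\pm\ep_i$, or vectors with all coordinates $\pm\frac12$, and the claim is read off from the coordinates. In types $E_6$ and $E_7$ we have $W\si m=\pm Wm$, and $W$ acts on $Wm$ with rank $3$ and $4$. The inner products within $Wm$ are $\frac43,\frac13,-\frac23$ and $\pm\frac32,\pm\frac12$, respectively. The root $\al$ exists because $a$ and $b$ do not lie in a common closed chamber.

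(2) If $a\ne a'$, choose $\al$ with $\lan a,\al\ran=1=-\lan a',\al\ran$, and by induction write $(a-\al)-a'=\sum\beta_i$. If $(\al,\beta_i)>0$ then $\lan a,\beta_i\ran\ge2$. If $(\al,\beta_i)<0$ then $\al+\beta_i$ is a root on which $a'$ takes the value $-2$. Both are impossible, so $\al$ is orthogonal to all $\beta_i$. $\Box$

\subsection{Representations and maximal tori}

We recall what is known about weight sets.

\begin{lemma}\label{prem}
Let $\mu$ be dominant and $p$-restricted.

$(1)$ $\Om(L(\mu))=\Om(\mu)$, unless $p=2$ and $\GG$ is of type $B_n,C_n,F_4,G_2$, or $p=3$ and $\GG$ is of type $G_2$.

$(2)$ In type $C_n$ with $p=2$ write $\mu=\mu'+e\om_n$, where $e\in\{0,1\}$ and $\mu'$ does not involve $\om_n$. Then $\Om(L(\mu))=\Om(\mu')+eW\om_n$.

$(3)$ In type $G_2$ with $p=2$ we have $\Om(L(\mu))=\Om(\mu)$, except that $\Om(L(\om_1))$ is the set of short roots.

$(4)$ In types $E_8$ and $F_4$, and in type $G_2$ with $p$ odd, $L(\mu)$ has the weight $0$.
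\end{lemma}

Proof. (1) is Premet's theorem \cite{Pr}. For (2) see \cite[\S11]{St} and \cite[Lemma 2.5]{Z20}. In (3) the modules other than the $6$-dimensional one are Weyl modules. In (4) we have $X=Q$, so by (1) only $G_2$ with $p=3$ and $F_4$ with $p=2$ remain. By \cite[\S11]{St} we may then assume that $\mu$ is supported on the short simple roots. The dimensions are $1,7,27$ for $G_2$ and $1,26,246,4096$ for $F_4$. On the other hand, the length of a non-zero $W$-orbit is divisible by $6$ for $G_2$ and by $24$ for $F_4$. $\Box$

\med
In the cases listed in (4) the module $V$ has the weight $0$ and $a_{j,0}=0$, so all our theorems hold trivially. We exclude these cases from now on.

A maximal torus $T$ of type $\tau$ is conjugate in $\GG$ to a subgroup of the reference torus. We identify it with that subgroup. A weight is then trivial on $T$ if and only if it lies in $(q\tau-1)X$, see \cite[Ch.~3]{Ca}.

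Put $\Om_t=\Om(L(\lam_t))$. Then $\Om_{t+f}=\tau\Om_t$ for all $\tau\in W\si$, and Steinberg's tensor product theorem gives
$$\Om(V_j)=\Om_j+p\Om_{j+1}+\cdots+p^{f-1}\Om_{j+f-1}.$$
Hence $p^j\Om(V_j)$ and $\Om(V)$ have the same restriction to $T$. So an element or a subgroup of $T$ fixes a non-zero vector of $V$ if and only if it fixes one of $V_j$.

A {\it segment} is a sequence $x_j,\ldots,x_{j+f}\in X$ such that $px_{t+1}-x_t\in\Om_t$ for $j\le t<j+f$. Let $R_j$ be the set of pairs $[x_j,x_{j+f}]$ of end points of segments. It is $W$-stable, and
\begin{equation}\label{R}
[a,b]\in R_j\iff qb-a\in\Om(V_j).
\end{equation}
Indeed, the sum $\sum_t p^{t-j}(px_{t+1}-x_t)$ telescopes to $qx_{j+f}-x_j$. Conversely, if $qb-a=\sum_t p^{t-j}\mu_t$ with $\mu_t\in\Om_t$, put $x_{j+f}=b$ and $x_t=px_{t+1}-\mu_t$. In particular, for any $j$,
\begin{equation}\label{fix}
V^T\ne0\iff[a,\tau a]\in R_j\ \hbox{ for some }a\in X.
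\end{equation}

\begin{lemma}\label{refl}
If a segment satisfies $\lan x_t,\al\ran\ge0\ge\lan x_{t+1},\al\ran$ for some $t$ and some root $\al$, then $[x_j,s_\al x_{j+f}]\in R_j$.
\end{lemma}

Proof. Apply $s_\al$ to $x_{t+1},\ldots,x_{j+f}$. We only need to show that $ps_\al x_{t+1}-x_t\in\Om_t$, and may assume $\lan x_{t+1},\al\ran<0$. By Lemma \ref{prem}, $\Om_t=\Om'+\Lambda$, where $\Om'$ is saturated and $\Lambda$ is a $W$-orbit on which the coroots take values at most $2$. (Under $(*)$ take $\Lambda=\{0\}$.) Choose $\nu\in\Lambda$ such that $y=px_{t+1}-\nu$ lies in $x_t+\Om'$. Then $\lan y,\al\ran\le0$, so $s_\al y-x_t\in\Om'$ by Lemma \ref{fold}. Adding $s_\al\nu$ gives the claim. $\Box$

\begin{corol}\label{near}
Let $m$ be dominant and minuscule. If $R_j$ contains a pair $[a,b]\in Wm\times W\si m$, then it contains every pair $[a',b']\in Wm\times W\si m$ with $|a'-b'|\le|a-b|$.
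\end{corol}

Proof. Apply Lemmas \ref{minus}(1) and \ref{refl} repeatedly. $\Box$

\section{Chains of weights}

This section concerns root systems only. Let $\Phi$ be irreducible and $\tau\in W\si$. Let $\Om_t$, $t\in\ZZ$, be arbitrary saturated sets such that $\Om_{t+f}=\tau\Om_t$.

Consider sequences $(x_t)_{t\in\ZZ}$ in $X$ with $x_{t+f}=\tau x_t$. Such a sequence is a {\it $\tau$-chain} if $px_{t+1}-x_t\in\Om_t$ for all $t$. It is a {\it weak $\tau$-chain} if for every $t$ there is $x_t'\le_0x_t$ with $px_{t+1}-x'_t\in\Om_t$. Its {\it size} is $|x_1|^2+\cdots+|x_f|^2$. Two sequences are {\it congruent} if they agree termwise modulo $Q$. A weak $\tau$-chain is {\it minimal} if no congruent weak $\tau$-chain has smaller size.

\begin{theo}\label{key}
Let $\Phi$ be of type $A_n$, $B_n$, $D_n$, $E_6$ or $E_7$, and suppose that $\tau$ fixes no non-zero vector. Then every $\tau$-chain is congruent to a $\tau$-chain with a minuscule term.
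\end{theo}

We need two lemmas, valid for all $\Phi$ and $\tau$.

\begin{lemma}\label{loc}
A minimal weak $\tau$-chain $(x_t)$ is a $\tau$-chain. If $\lan x_t,\al\ran\ge2$ for a root $\al$, then $\lan px_{t+1}-x_t,\al\ran\ge0$, and hence $\lan x_{t+1},\al\ran\ge1$.
\end{lemma}

Proof. Suppose that $x'_s\ne x_s$ is a possible choice for some $s$. Replace $x_{s+if}$ by $\tau^ix'_s$ for all $i$, and call the new sequence $(y_t)$. For every $t$ we have $y_{t+1}\le_0x_{t+1}$, and there is $z\le_0y_t$ with $px_{t+1}-z\in\Om_t$. By Lemma \ref{pull}(1), $(y_t)$ is a weak $\tau$-chain. It is congruent to $(x_t)$ and smaller, which is impossible. So $x'_t=x_t$ is the only choice for each $t$.

If $\lan x_t,\al\ran\ge2$ and $\lan px_{t+1}-x_t,\al\ran<0$, then by saturation $x'_t=x_t-\al$ would be another choice. $\Box$

\begin{lemma}\label{split}
Suppose that every dominant minuscule weight $m$ has a conjugate $a$ with $(a,\tau a)=(m,\si m)$, as is the case for $\tau=\si$. Then every $\tau$-chain is congruent to a $\tau$-chain with a minuscule term.
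\end{lemma}

Proof. Let $(x_t)$ be a $\tau$-chain. By Lemma \ref{pull}(3), $(x_t^+)$ is a $\si$-chain. Let $(y_t)$ be a minimal weak $\si$-chain congruent to it. By Lemmas \ref{loc} and \ref{pull}(3) it is a $\si$-chain, and we may assume that all $y_t$ are dominant.

Let $\theta$ be the highest short root; it is fixed by $\si$. If no $y_t$ is minuscule, then $\lan y_t,\theta\ran\ge2$ for all $t$, and $(y_t-\theta)$ is a smaller weak $\si$-chain by Lemma \ref{pull}(2). So some $y_j=m$ is minuscule, and $y_{j+f}=\si m$. By the hypothesis and Lemma \ref{minus}(1), there is $w\in W$ with $w\si m=\tau wm$. Then $wy_j,\ldots,wy_{j+f}$ extends to the required $\tau$-chain. $\Box$

\med
{\it Proof of Theorem} \ref{key}. Suppose that the theorem fails for some congruence class, and let $(x_t)$ be a minimal weak $\tau$-chain in it. It is a $\tau$-chain without minuscule terms. Put $\mu_t=px_{t+1}-x_t$. We look for roots $\ga_t$ such that $(x_t-\ga_t)$ is a smaller weak $\tau$-chain. The difficulty is to achieve $\ga_{t+f}=\tau\ga_t$.

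\med
{\it Step $1$. The sets $\De_t$.} The sequence $(x_t)$ is periodic, with period $f$ times the order of $\tau$. Its sum over this period is fixed by $\tau$, and so is $0$. Let $U$ be the span of the $x_t$, and let $\Phi_0$ be the set of roots orthogonal to $U$.

For a vector $v$ write $v>_t0$ if the sequence $(v,x_t),(v,x_{t-1}),(v,x_{t-2}),\ldots$ has a non-zero term and the first such term is positive. This defines a total preorder, in which two vectors are equivalent if and only if they have the same projection to $U$. Let $\De_t$ be the set of short roots that are maximal for it. Then $\De_{t+f}=\tau\De_t$, and any two of the sets $\De_t$ are equal or disjoint. As $x_t$ is not minuscule,
\begin{equation}\label{big}
\lan x_t,\ga\ran\ge2,\qquad\lan\mu_t,\ga\ran\ge0,\qquad\lan x_{t+1},\ga\ran\ge1\qquad(\ga\in\De_t),
\end{equation}
where the last two inequalities come from Lemma \ref{loc}.

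On roots and their differences the preorder is given by the inner product with $v_t=\sum_{i\ge0}\epsilon^ix_{t-i}$, for $\epsilon$ small. Choose a simple system for which $v_t$ is dominant. Then $\Phi_0$ is a standard parabolic subsystem, and $\De_t$ is the $W(\Phi_0)$-orbit of the highest short root.

Call $t$ a {\it jump} if $\De_t\ne\De_{t+1}$. Jumps exist, for otherwise some root would be positive on all $x_t$. Let $t$ be a jump, $\ga\in\De_t$ and $\de\in\De_{t+1}$. By (\ref{big}), $\de\ne-\ga$. If $\Phi$ is simply laced, then $\ga+\de$ is not a root, since it exceeds $\de$ on $x_{t+1}$. Therefore
\begin{equation}\label{ang}
(\ga,\de)=0\ \hbox{ in type }B_n,\qquad(\ga,\de)\in\{0,1\}\ \hbox{ otherwise.}
\end{equation}
In particular $\De_{t+1}\ne-\De_t$, which implies $\dim U\ge2$.

\med
{\it Step $2$. Good pairs.} Let $\Phi$ be simply laced. A {\it splitting} of two orthogonal roots $\ga,\de$ is a pair of roots $\{\zeta,\zeta'\}\ne\{\ga,\de\}$ with $\zeta+\zeta'=\ga+\de$. Both members of a splitting are adjacent to $\ga$ and to $\de$. The number of splittings is $1$ in type $A_n$, is $2$ or $n-2$ in type $D_n$ $(n\ge4)$, is $3$ in type $E_6$ and is $4$ in type $E_7$. (In $E_6$ and $E_7$ there are $1080$ and $3780$ unordered pairs of orthogonal roots, and $W$ is transitive on the $270$ and $756$ vectors of squared length $4$ in $Q$.)

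Let $\ga\in\De_t$ and $\de\in\De_{t+1}$. If $t$ is not a jump, call the pair $[\ga,\de]$ {\it good} when $\ga=\de$. If $t$ is a jump, call it {\it good} in the following cases, and {\it bad} otherwise:

(a) $\Phi$ is of type $B_n$, or $\ga$ and $\de$ are adjacent;

(b) $\ga$ and $\de$ are orthogonal and have a splitting $\{\zeta,\zeta'\}$ disjoint from $\De_{t+1}$.

We claim that for a good pair there is $x'\le_0x_t-\ga$ with $p(x_{t+1}-\de)-x'\in\Om_t$. If $\ga=\de$ this is Lemma \ref{pull}(2). At a jump, write $\de-\ga$ as a sum of pairwise orthogonal roots $\eta_i$. In case (a) take the single root $\de-\ga$. In case (b) take the two roots $\zeta-\ga=\de-\zeta'$ and $\zeta'-\ga=\de-\zeta$.

By the definition of $\De_t$ and $\De_{t+1}$ we have $\eta_i\le_t0$ and $\eta_i>_{t+1}0$. This forces $(\eta_i,x_{t+1})>0\ge(\eta_i,x_t)$, and so $\lan\mu_t,\eta_i\ran\ge p$. Hence $\mu'=\mu_t-(\de-\ga)$ lies in $\Om_t$. By (\ref{big}),
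$$\lan\mu',\de\ran=\lan\mu_t,\ga\ran+\sum_i\frac{|\eta_i|^2}{|\de|^2}\bigl(\lan\mu_t,\eta_i\ran-1\bigr)\ge p-1.$$
Thus $p(x_{t+1}-\de)-(x_t-\ga)=\mu'-(p-1)\de$ lies in $\Om_t$, which proves the claim.

Call a sequence $\ga_t\in\De_t$, $t\in\ZZ$, a {\it circuit} if $\ga_{t+f}=\tau\ga_t$ and all pairs $[\ga_t,\ga_{t+1}]$ are good. For a circuit, $(x_t-\ga_t)$ is a weak $\tau$-chain, congruent to $(x_t)$ and smaller by (\ref{big}). So {\it there is no circuit.}

\med
{\it Step $3$. Two ways to construct a circuit.} If $[\ga,\de]$ is bad, then every splitting supplies a root of $\De_{t+1}$ adjacent to $\ga$. Hence, for any $t$ and any $\ga\in\De_t$, a root of $\De_{t+1}$ nearest to $\ga$ forms a good pair with it.

\smallskip
(i) {\it Let $s<s'\le s+f$. Then some root of $\De_s$ is not joined to some root of $\De_{s'}$ by a sequence of good pairs.}

\smallskip
Otherwise choose any $\ga_{s'}\in\De_{s'}$ and continue by good pairs up to $\ga_{s+f}$. Then join $\ga_s=\tau^{-1}\ga_{s+f}$ to $\ga_{s'}$. This extends to a circuit.

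By (i) every jump has a bad pair. In particular $\Phi$ is simply laced.

\smallskip
(ii) {\it Some irreducible component $\Psi$ of $\Phi_0$ is orthogonal to none of the sets $\De_t$.}

\smallskip
Suppose not. Consider the pairs $(\Psi,J)$, where $\Psi$ is a component and $J$ is a maximal interval of integers $t$ for which $\Psi$ is not orthogonal to $\De_t$. The intervals $J$ are finite by periodicity. So the map $(\Psi,J)\mapsto(\tau\Psi,J+f)$ generates a free action of $\ZZ$, and we can attach to each pair a positive system of $\Psi$, compatibly with this action.

Let $\ga_t$ be the unique element of the orbit $\De_t$ that is dominant for the positive systems attached to all $(\Psi,J)$ with $t\in J$. Then $\ga_{t+f}=\tau\ga_t$. Moreover, $\ga_t$ and $\ga_{t+1}$ are dominant for a common positive system of $\Phi_0$, so $\ga_{t+1}$ is a root of $\De_{t+1}$ nearest to $\ga_t$. Thus $(\ga_t)$ is a circuit. This proves (ii), and we fix such a component $\Psi$.

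\med
{\it Step $4$. Type $A_n$.} Write the $x_t$ with coordinate sum $0$, and partition the $\ep_i$ into classes according to their projections to $U$. Then $\Psi$ consists of the differences within one class $K$. The set $\De_t$ consists of the differences between the highest and the lowest class for $>_t$. So, for every $t$, the class $K$ is the highest or the lowest. By the last inequality in (\ref{big}), it cannot pass from one of these positions to the other. Hence the corresponding coordinate of $x_t$ is always positive or always negative. This is impossible, as the $x_t$ sum to $0$.

\med
{\it Step $5$. Types $D_n$, $E_6$ and $E_7$: simplicial jumps.} Now the highest root is orthogonal to all simple roots but one, say $\al_*$. For the simple system of Step 1, $\Psi$ must be the component containing $\al_*$. So $\Psi$ is unique, $\tau\Psi=\Psi$, and each $\De_t$ is a $W(\Psi)$-orbit. At a jump, every $\ga\in\De_t$ therefore belongs to a bad pair. Counting splittings, we obtain:

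\smallskip
(iii) {\it At a jump, each $\ga\in\De_t$ is orthogonal to some root of $\De_{t+1}$, and is adjacent to at least $2$, $3$, $4$ roots of $\De_{t+1}$ in types $D_n$, $E_6$, $E_7$, respectively.}

\smallskip
Call a jump $t$ {\it simplicial} if $\Psi$ is of type $A_r$ and corank at most $3$, and each of $\De_t$, $\De_{t+1}$ consists of $r+1$ pairwise adjacent roots. We show that no jump is simplicial.

Let $t$ be a simplicial jump. By (iii), $r\ge2$, with $r\ge3$ in type $E_6$ and $r\ge4$ in type $E_7$. The stabilizer of $\ga\in\De_t$ in $W(\Psi)$ has orbits of lengths $1$ and $r$ on $\De_{t+1}$. By (iii), $\ga$ is therefore adjacent to all roots of $\De_{t+1}$ but one. Likewise every $\de\in\De_{t+1}$ is adjacent to all roots of $\De_t$ but one.

Let $s$ be the preceding jump. Every root of $\De_s$ is adjacent to two roots of $\De_{s+1}=\De_t$, and so is joined by good pairs to every root of $\De_{t+1}$. By (i) we must have $s=t-f$. Then $\De_{t+1}=\tau\De_t$. If $[\ga,\tau\ga]$ were good for some $\ga\in\De_t$, it would give a circuit. So for every $\ga\in\De_t$, the one root of $\De_{t+1}$ orthogonal to $\ga$ is $\tau\ga$.

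It follows that $(\ga-\ga',\tau\ga-\tau\ga')=-2$ for distinct $\ga,\ga'\in\De_t$, so $\tau$ acts on $\Psi$ as $-1$. The barycentre $c$ of $\De_t$ lies in $\Psi^\perp$, and
$$(c,c)=\frac{r+2}{r+1},\qquad(c,\tau c)=\frac r{r+1}.$$
The space $\Psi^\perp$ has dimension at most $3$. On it, $\tau$ has a rational characteristic polynomial and no eigenvalue $1$, so its eigenvalues have real part at most $\frac12$. Hence $r/(r+2)\le\frac12$. So $r=2$, $\Phi$ is of type $D_n$, and $c$ lies in a plane which $\tau$ rotates through $60^\circ$. We shall see in Step 6 that in type $D_n$ one has $r=n-2$. Thus $\Phi$ is of type $D_4$.

Now $\tau$ has trace $-1$, and $-\tau$ has order $3$ and fixes $\Psi$ pointwise. No element of order $3$ in $W(D_4)$ fixes a root, so $\si$ has order $3$. For a dominant minuscule $m\ne0$, the orbit $Wm$ consists of an orthonormal basis and its negative, and $(a,\tau a)=\pm\frac12$ for $a\in Wm$. As the trace is not $-2$, the value $\frac12=(m,\si m)$ occurs. So Lemma \ref{split} applies, contrary to the choice of the congruence class.

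\med
{\it Step $6$. Type $D_n$.} We show, without using the discussion of simplicial jumps, that $\Psi$ is of type $A_{n-2}$ and that a simplicial jump exists.

Partition the vectors $\pm\ep_i$ into classes according to their projections to $U$. If the highest class for $>_t$ has at least two elements, call it $K_t$; then $\De_t$ consists of the sums of two distinct elements of $K_t$. If the highest class is $\{u\}$, let $K_t$ be the next class; then $\De_t=u+K_t$. As $\dim U\ge2$, in both cases $K_t$ has non-zero projection and $x_t$ is non-negative on it. The component $\Psi$ consists of the differences within $K_t$. So $K_t=\pm K$ for a fixed class $K$ with $|K|\ge2$.

Both signs occur, since the $x_t$ sum to $0$. Take $t$ with $K_t=K$ and $K_{t+1}=-K$. This is a jump, and (\ref{ang}) leaves only the possibility $\De_t=u+K$, $\De_{t+1}=u-K$ with the same $u$. A bad pair has the form $[u+v,u-v]$ with $v\in K$. Its splittings are the pairs $\{u+\ep_i,u-\ep_i\}$ with $\ep_i\ne\pm u,\pm v$, and each of them meets $u-K$. Hence $|K|=n-1$. So $\Psi$ is of type $A_{n-2}$ and $t$ is simplicial. This contradicts Step 5.

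\med
{\it Step $7$. Types $E_6$ and $E_7$.} Here $\al_*$ is an end node of the Dynkin diagram. If $\Psi$ is of type $A_r$, then every $\De_t$ consists of $r+1$ pairwise adjacent roots, and (iii) shows that every jump is simplicial. So $\Psi$ is not of type $A$. It contains $\al_*$ and has corank at least $\dim U\ge2$. Hence $\Psi$ is of type $D_4$ in $E_6$, or of type $D_5$ in $E_7$.

In $E_7$, every $\De_t$ projects onto the set of weights of the natural module of $D_5$. At a jump, $(\ga,\de)$ would then take three different values, contrary to (\ref{ang}).

In $E_6$, the roots outside $\Psi$ form six $W(\Psi)$-orbits of length $8$. They project to the vertices of a regular hexagon of radius $1$ in the plane $\Psi^\perp$. For three consecutive vertices, the projections of the orbits to the span of $\Psi$ are the three non-zero minuscule orbits of $D_4$. By (\ref{ang}), each jump moves $\De_t$ to a neighbouring vertex. Two roots over neighbouring vertices are adjacent if and only if their projections to the span of $\Psi$ have inner product $\frac12$.

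Some two consecutive jumps $s<t$ go in the same direction. Otherwise only two neighbouring vertices would occur, and $\tau$ would fix their sum. Now, given a weight $\pm\ep_i$ and a half-spin weight of $D_4$, one can change exactly one sign of the latter so that the result has inner product $\frac12$ with both. Hence every root of $\De_s$ is joined by good pairs to every root of $\De_{t+1}$. By (i), $s=t-f$.

So $\tau$ moves a vertex of the hexagon to a neighbour. Having no fixed vector, it rotates $\Psi^\perp$ through $60^\circ$. This plane contains three weights $a_1,a_2,a_3\in W\om_1$ with sum $0$, and $\tau a_1$ is $-a_2$ or $-a_3$. Therefore $\si$ interchanges $\om_1$ and $\om_6$, and $(a,\tau a)=\frac23=(\om_1,\om_6)$ for $a=\pm a_1$. Again Lemma \ref{split} applies. This final contradiction proves the theorem. $\Box$

\section{Fixed vectors of maximal tori}

We return to the sets $\Om_t=\Om(L(\lam_t))$.

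\med
{\it Proof of Theorem} \ref{bru}. Let $I$ be the set of $w\in W$ such that $[a,w\si a]\in R_0$ for some dominant $a$. By (\ref{fix}) and the $W$-stability of $R_0$, a torus of type $\tau$ has a non-zero fixed vector if and only if $\tau$ is conjugate to an element of $I\si$.

Let $w\in I$, with $a$ as above, and let $s_\al w<w$ for a positive root $\al$. Then $w^{-1}\al$ is negative, so $\lan a,\al\ran\ge0\ge\lan w\si a,\al\ran$. By Lemma \ref{refl}, $[a,s_\al w\si a]\in R_0$, that is, $s_\al w\in I$. Such relations generate the Bruhat order. $\Box$

\begin{propo}\label{alg}
Assume $(*)$, and let $a\in Wm$, $b\in W\si m$ for a dominant minuscule weight $m$. Then $[a,b]\in R_j$ if and only if $a_{j,m}\in Wm$ and $|a-b|\le|a_{j,m}-\si m|$.
\end{propo}

Proof. We have $\Om_t=\Om(\lam_t)$, so the weights $x_t$ of Definition \ref{rec} form a segment. The `if' part follows from Corollary \ref{near}.

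Conversely, we may assume $b=\si m$. Let $y_j=a,\ldots,y_{j+f}=b$ be a segment and put $o=-\epsilon\rho$. If $x_{t+1}\le_oy_{t+1}$, then by Lemma \ref{pull}(1) the set $px_{t+1}-\Om_t$ contains an element $\le_oy_t$. So $x_t\le_oy_t$ by Lemma \ref{least}. By induction, $a_{j,m}\le_oa$.

A wall that strictly separates a minuscule weight from $o$ passes through the origin, and the reflection in it subtracts a positive root from that weight. Hence $a_{j,m}\in Wm$ and $(a_{j,m},\si m)\le(a,\si m)$. $\Box$

\med
{\it Proof of Theorem} \ref{main}. The equivalence of (2) and (3) follows from (\ref{R}) and Proposition \ref{alg}, and (2) implies (1) by (\ref{fix}).

Assume (1). By (\ref{fix}) there is a segment from some $a$ to $\tau a$, and it extends to a $\tau$-chain. It suffices to find a $\tau$-chain with a minuscule term $x_j$. Indeed, we may then take $0\le j<f$, and (2) holds by (\ref{R}).

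For the maximally split torus use Lemma \ref{split}. For an anisotropic torus use Theorem \ref{key}. In type $C_n$ with $n\ge3$ we apply it to the subsystem of short roots, of type $D_n$ (that is, $A_3$ for $n=3$). The sets $\Om_t$ are saturated for this subsystem, and it has the same root lattice as $\Phi$. So the chain obtained lies in $X$, and its minuscule term is minuscule for $\Phi$ as well. $\Box$

\med
In $SU_n(q)$ the anisotropic tori have type $-w$, where all cycles of $w\in S_n$ have odd length. In the symplectic and spin groups their types are the signed permutations all of whose cycles are negative.

\begin{corol}\label{cls}
Assume $(*)$. Let $G$ be classical and $T$ an anisotropic torus whose label has $k$ cycles. Then $V^T\ne0$ if and only if some twist of $V$ has the weight $0$ or one of the following weights:

$(1)$ for $SL_n(q)$, the weights $(q-1)\om_i+\om_1+\om_{n-1}$ with $0<i<n;$

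$(2)$ for $SU_n(q)$, the weights $\om_{i-u}+(q-1)\om_i+\om_{i+u}$ with $0<i<n$, where $u=\min(i,n-i,(n-k)/2)$ and $\om_0=\om_n=0;$

$(3)$ in types $C_n$ and $D_n$, the weight $q\ep_1+\ep_2$ if $k<n$, and $(q+1)\ep_1$ if $k=n;$

$(4)$ in types $B_n$ and $D_n$, the weights with $k$ coordinates $\pm(q+1)/2$ and $n-k$ coordinates $\pm(q-1)/2$.
\end{corol}

Proof. By Theorem \ref{main} and Corollary \ref{near}, we have to compute $(q\tau-1)a$ for a minuscule $a\ne0$ with $|a-\tau a|$ least in its orbit. In (1), $\tau$ is an $n$-cycle and $a$ is the indicator vector of an arc. In (2), $a$ is the indicator vector of a set $A$ of size $n-i$, and $\tau a$ is that of the complement of $wA$. The largest possible size of $A\setminus wA$ is $u$. Case (3) is clear. In (4), the vectors $a$ and $\tau a$ differ in at least one coordinate on each negative cycle, and exactly one can be achieved on all cycles at once. $\Box$

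\med
Remark. Let $G=SL_n(2)$ with $n\ge6$, let $\lam=\om_1+\om_2$, and let $\tau$ be the cycle $(3,4,\ldots,n)$. Then $(2\tau-1)\lam=\lam$, so $V^T\ne0$. A minuscule $a$ as in Theorem \ref{main}(2) would lie in $W\om_3$. But $\tau$ fixes no such weight, and $\lam$ does not dominate $\om_3+\om_1+\om_{n-1}$. So the hypothesis on $T$ in Theorem \ref{main} cannot be dropped.

\med
{\it Proof of Theorem} \ref{all}. Let $\tau^\#$ be the type of $T^\#$, and assume (2). If $\tau^\#=-1$, then $\tau^\#=w_0\si$, where $w_0$ is the longest element of $W$. As $-1$ is central, the ideal $I$ of Theorem \ref{bru} contains $w_0$. So $I=W$ and (1) holds.

In the other cases $\Phi$ is simply laced. By Theorem \ref{main}, some $R_j$ contains a pair $[a,\tau^\#a]$ with $a\in Wm$ minuscule. By Corollary \ref{near} and (\ref{fix}), it suffices to show that $d_m(\tau)\le d_m(\tau^\#)$ for all $\tau\in W\si$. We may assume $m\ne0$.

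For $SL_n(q)$ we have $d_m(\tau^\#)^2=2$. For any $\tau$, a set of any given size can be made up of whole cycles of $\tau$ and one arc, so $d_m(\tau)^2\le2$. For $Spin^\pm_{2n}(q)$ and $m=\om_1$ we have $d_m(\tau)^2\le2=d_m(\tau^\#)^2$, as $\tau\ne-1$. For a half-spin weight $m$ we have $-m\notin W\si m$, so $d_m(\tau)^2\le n-1=d_m(\tau^\#)^2$. For $E_6(q)$ and ${}^3D_4(q)$ we have $(a,\tau^\#a)=-|a|^2/2$ for all $a$, and this is the least inner product between $Wm$ and $W\si m$. Thus (2) implies (1).

The equivalence with (3) is Theorem \ref{main} for $T^\#$. The test weights are evident for $\tau^\#=-1$, and are given by Corollary \ref{cls} for the other classical groups. For $E_6(q)$ and ${}^3D_4(q)$ the pair $[a,\tau^\#a]$ is conjugate to $[w_0m,\si m]$, which gives the weight $q\si m-w_0m$.

Finally, let $A$ be an abelian subgroup of $SL_n(q)$, $SU_n(q)$ or $Sp_{2n}(q)$. Its Hall $p'$-subgroup $B$ lies in a maximal torus \cite[Corollary II.5.10]{SS}. If $V^B\ne0$, then the $p$-group $A/B$ fixes a non-zero vector of $V^B$. $\Box$

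\med
We now treat the groups excluded by $(*)$. For $G=Sp_{2n}(q)$ with $q$ even write $\lam_t=\lam'_t+e_t\om_n$ as in Lemma \ref{prem}(2). Let $V'_j$ be the irreducible $\GG$-module obtained from $V_j$ by replacing the tensor factor $L(\lam'_j)$ with $L(q\lam'_j)$. It has the same restriction to $G$ as $V_j$.

\begin{theo}\label{two}
Let $q$ be even and let $T$ be an anisotropic maximal torus of type $\tau$.

$(1)$ For $G=G_2(q)$ we have $V^T\ne0$ if and only if some $V_j$ has a weight $(q\tau-1)a$, where $a$ is $0$ or a short root.

$(2)$ For $G=Sp_{2n}(q)$, $n\ge2$, we have $V^T\ne0$ if and only if some $V_j$ has a weight $(q\tau-1)a$ with $a\in\{0\}\cup W\om_1$, or some $V'_j$ has a weight $(q\tau-1)a$ with $a\in W\om_n$.
\end{theo}

Proof. Only necessity needs proof. In (1) apply Theorem \ref{key} to the subsystem of long roots. It is of type $A_2$, its weight lattice is $X$, and the sets $\Om_t$ are saturated for it.

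(2) Extend a segment from some $a$ to $\tau a$ to a sequence with $x_{t+f}=\tau x_t$. Write $2x_{t+1}-x_t=\mu_t+\nu_t$ with $\mu_t\in\Om(\lam'_t)$, $\nu_t\in e_tW\om_n$ and $\nu_{t+f}=\tau\nu_t$. The sets
$$\Om'_t=\Om(\lam'_t)+\textstyle\frac12e_{t-1}W\om_n$$
are saturated for the subsystem $D_n$ of short roots. The vectors $z_t=x_t-\frac12\nu_{t-1}$ are weights of $D_n$, and $2z_{t+1}-z_t=\mu_t+\frac12\nu_{t-1}$. So they form a $\tau$-chain for the sets $\Om'_t$.

We may assume that some $z_t$ is minuscule for $D_n$. For $n\ge3$ this follows from Theorem \ref{key}, after passing to a congruent chain. For $n=2$ it is automatic. Indeed, let $d=\lan z_{t+1},\al\ran$ be the largest value of a short coroot on the chain. The short coroots are at most $2$ on $\Om'_t$, so $\lan z_t,\al\ran\ge2d-2$. If $d\ge2$, it follows that $\lan z_s,\al\ran=d$ for all $s\le t$. This is impossible, as the terms of the chain sum to $0$ over a period.

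If $e_{t-1}=0$, then $z_t$ has integer coordinates. So $z_t\in\{0\}\cup W\om_1$, and $(q\tau-1)z_t$ lies in $\sum_{i=0}^{f-1}2^i\Om'_{t+i}=\Om(V_t)$. If $e_{t-1}=1$, then $2z_t\in W\om_n$, and $(q\tau-1)(2z_t)$ lies in $\sum_{i=0}^{f-1}2^{i+1}\Om'_{t+i}=\Om(V'_{t-1})$. Here the indices of the twists are read modulo $f$. $\Box$

\med
Let $St$ be the Steinberg module. The module $V\otimes St$ is projective, so it has an ordinary character.

\begin{corol}\label{unip}
The character of $V\otimes St$ has a unipotent constituent if and only if the maximally split torus fixes a non-zero vector of $V$. Under $(*)$ this holds if and only if $a_{j,m}\in Wm$ for some $j$ and $m$.
\end{corol}

Proof. By \cite[7.3]{DL}, the inner product of this character with the Deligne--Lusztig character $R_T(1)$ is $\pm\dim V^T$. By \cite[7.5]{DL}, the sum $\sum\chi(1)\chi$ over the unipotent characters is a linear combination of the $R_T(1)$. So there is a unipotent constituent if and only if $V^T\ne0$ for some $T$. Now apply Theorems \ref{bru} and \ref{main}, noting that $d_m(\si)=|m-\si m|$ is the least distance between $Wm$ and $W\si m$. $\Box$

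\section{An application: unisingular representations}

In this section $p$ is odd and $\Phi$ is simply laced. When a torus has no fixed vector, we shall find enough weights that restrict to it as characters of order $2$. They come from the following lemma.

\begin{lemma}\label{half}
Let $[a,b]$ be a pair in $R_j\cap(Wm\times W\si m)$ with $|a-b|$ as large as possible. Let $\al_1,\ldots,\al_h$ be pairwise orthogonal roots with $\lan a,\al_i\ran=\lan b,\al_i\ran=1$. Then
$$qb-a-\textstyle\frac{q-1}2(\al_1+\cdots+\al_h)\in\Om(V_j).$$
\end{lemma}

Proof. Take a segment $x_j=a,\ldots,x_{j+f}=b$ and put $\mu_t=px_{t+1}-x_t$. Fix $\al=\al_i$, and set $c_t=\lan x_t,\al\ran$ and $e_t=\lan\mu_t,\al\ran=pc_{t+1}-c_t$. All $c_t$ are positive. Otherwise Lemma \ref{refl} would give $[a,s_\al b]\in R_j$, contrary to the choice of the pair.

We construct integers $c'_t$ with $0\le c'_t<c_t$ and $c_t-c'_t$ odd. Put $c'_{j+f}=0$. Given $c'_{t+1}$, let $c'_t$ be the larger of $pc'_{t+1}-|e_t|$ and the residue of $c_t-1$ modulo $2$. These two numbers have the same parity, since $p$ is odd. Both are less than $c_t$, since $pc'_{t+1}-|e_t|\le c_t-p$. In particular $c'_j=0$.

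The number $e'_t=pc'_{t+1}-c'_t$ has the parity of $e_t$. Either it equals $|e_t|$, or $-1\le e'_t<|e_t|$. In both cases $|e'_t|\le|e_t|$, so $\mu_t-\frac12(e_t-e'_t)\al\in\Om_t$ by saturation. As $\sum p^{t-j}e_t=q-1$ and $\sum p^{t-j}e'_t=0$, these changes subtract $\frac{q-1}2\al$ from $qb-a=\sum p^{t-j}\mu_t$. They do not affect the values of the $\mu_t$ on the other $\al_i$, so they can be made for each $i$ in turn. $\Box$

\med
{\it Proof of Theorem} \ref{uni}. The torus $\lan s\ran$ is anisotropic. Its type is $-w$, where $w$ is an $n$-cycle or an $(n-1)$-cycle in the unitary case, and has order $9$ and $7$ in types $E_6$ and $E_7$. For the fact that the last two tori are cyclic see \cite{DF}. Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{main}. The last assertion of the theorem is then Corollary \ref{cls}(2) with $k=1$ or $2$.

Assume (3). If $m=0$, then $V_j$ has the weight $0$ and (1) holds. So let $m\ne0$, and choose $[a,b]$ as in Lemma \ref{half}; then $a\ne b$. An element has eigenvalue $1$ if and only if its semisimple part does. So let $g$ lie in a maximal torus $T$, of type $\tau=-w$ with $w\in W$. We have to find a weight of $V_j$ that is trivial on $g$.

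\med
{\it The unitary groups.} Here $X=\ZZ^n/\ZZ(1,\ldots,1)$ and $w\in S_n$. Write $1_A$ for the indicator vector of a set $A$. Then $a=1_A$ and $b=1_B$ with $|A|+|B|=n$. Put
$$u=|A\cap B|,\qquad r=|A\setminus B|,\qquad r'=|B\setminus A|.$$
The complement of $A\cup B$ also has $u$ points, and $r+r'=n-2u\ge1$. Let $k$ be the number of cycles of $w$ of odd length, so that $k\equiv r+r'\pmod2$.

Suppose first that $k\le r+r'$. Then there are $u$ disjoint pairs of points $\{i,w(i)\}$. Let $A'$ consist of the $u$ points $w(i)$ and of $r$ points outside these pairs. The set $A'$ meets the complement of $wA'$ in at least $u$ points. So $[1_{A'},\tau1_{A'}]\in R_j$ by Corollary \ref{near}, and $V^T\ne0$.

Now let $k>r+r'$. Apply Lemma \ref{half} to $h\le u$ orthogonal roots $\ep_i-\ep_{i'}$ with $i\in A\cap B$ and $i'\notin A\cup B$, and add $(1,\ldots,1)$. We find that the following is a weight of $V_j$, for every $h\le u$ and every arrangement of the entries:
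\begin{equation}\label{pat}
\bigl(\,\underbrace{0,\ldots,0}_{r},\ \underbrace{q+1,\ldots,q+1}_{r'},\ \underbrace{\textstyle\frac{q+1}2,\ldots,\frac{q+1}2}_{2h},\ \underbrace{1,\ldots,1}_{u-h},\ \underbrace{q,\ldots,q}_{u-h}\,\bigr).
\end{equation}

The weights $\ep_i+q\ep_{w(i)}$ are trivial on $T$. Hence so is $(q+1)1_C$ for every cycle $C$ of $w$, and $\chi_C=\frac{q+1}21_C$ takes a value $\pm1$ on $g$. Among any three odd cycles, two give the same value. We may therefore remove pairs of odd cycles with equal values until exactly $r+r'\ge1$ odd cycles remain. Define a weight $\nu$ cycle by cycle, listing the entries along each cycle:

(a) on a removed cycle $C$ take $\chi_C$;

(b) on a cycle of even length take $(1,q,\ldots,1,q)$;

(c) on $r$ of the remaining odd cycles take $(1,q,\ldots,1,q,0)$;

(d) on the other $r'$ odd cycles take $(q,1,\ldots,q,1,q+1)$.

\noindent The vectors in (b) and (c) are trivial on $T$. So are those in (d), which are obtained by subtracting a vector as in (c) from $(q+1)1_C$. The values on $g$ of the vectors in (a) cancel in pairs. Thus $\nu(g)=1$, and $\nu$ is an arrangement of (\ref{pat}).

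\med
{\it The groups ${}^2E_6(q)$ and $E_7(q)$.} Here $b=-a'$ with $a'\in Wm$. Put $\kappa=(a,a')$. Then $\kappa\in\{\frac43,\frac13,-\frac23\}$ in type $E_6$. In type $E_7$ we have $\kappa\in\{\frac32,\frac12,-\frac12\}$, since $a\ne b$. Apply Lemma \ref{half} to the decomposition of $a-a'=a+b$ given by Lemma \ref{minus}(2). By Lemma \ref{minus}(1) we conclude that
\begin{equation}\label{ex}
-\textstyle\frac{q+1}2(c+c')\in\Om(V_j)\quad\hbox{for all $c,c'\in Wm$ with }(c,c')=\kappa.
\end{equation}

If $(c,wc)\le\kappa$ for some $c\in Wm$, then $[c,\tau c]\in R_j$ by Corollary \ref{near}, and $V^T\ne0$. So assume that $(c,wc)>\kappa$ for all $c\in Wm$. We claim that $w$ fixes three weights of $Wm$ with pairwise inner products $\kappa$.

If $\kappa>0$, then $\kappa$ is $\frac13$ or $\frac12$, and $w=1$. In this case take the three highest weights of $Wm$. Let $\kappa<0$, and let $l$ be the rank. The average of $(c,wc)$ over $Wm$ equals $|m|^2\,{\rm tr}(w)/l$. So ${\rm tr}(w)\ge\frac32$ in type $E_6$ and ${\rm tr}(w)\ge\frac73$ in type $E_7$. In both cases ${\rm tr}(w)\ge l-4$. By the tables of \cite{Ca72}, $w$ is the identity or has type $A_1$, $2A_1$, $A_2$, $A_3$ or $D_4(a_1)$. So it lies in a parabolic subgroup of type $D_4$. In type $E_6$ this subgroup fixes three weights of $Wm$ with sum $0$. In type $E_7$ it fixes eight weights $\frac12(\pm\beta_1\pm\beta_2\pm\beta_3)$, where the $\beta_i$ are orthogonal roots, and we take three of these with an even number of minus signs. This proves the claim.

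If $wc=c$, then $(q+1)c=-(q\tau-1)c$ is trivial on $T$, so $\frac{q+1}2c$ takes a value $\pm1$ on $g$. Two of our three weights give the same value. For these two, the weight (\ref{ex}) is trivial on $g$. $\Box$

\end{document}
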